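\documentclass[amsthm]{elsart}
\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\di}{{\rm d}}

\begin{document}

\begin{frontmatter}

\title{On embeddings of finite order of affine algebraic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine algebraic manifold of dimension $n$ has a polynomial embedding in $\C^{2n+1}$, and Bloch, Murthy, and Szpiro [M\'em.~Soc.~Math.~France
{\bf 38} (1989) 51--74] showed that this dimension cannot be lowered in general. Holomorphic embeddings exist in lower dimensions, but their
constructions give no bound on the growth. In this paper, it is proved that every affine algebraic manifold of dimension $n\geq2$ has a proper
holomorphic embedding of finite order in $\C^{2n}$ and a proper holomorphic immersion of finite order in $\C^{2n-1}$. All components but one are
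polynomials. For surfaces, both dimensions are optimal even among mappings of unrestricted growth.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{s1}

Let $X\subset\C^N$ be an affine algebraic manifold of pure dimension $n\geq2$. The dimension needed to embed $X$ properly in an affine space depends
on the class of functions allowed. A generic linear projection embeds $X$ in $\C^{2n+1}$, and this is the best general bound for polynomial mappings:
for every $n$, Bloch, Murthy, and Szpiro~\cite{BMS} found manifolds having no closed algebraic embedding in $\C^{2n}$. Their obstruction lies in the
Chow group of zero-cycles and does not affect holomorphic mappings. Indeed, Forster~\cite{Forster} proved that every Stein manifold of dimension
$n\geq2$ embeds properly in $\C^{2n}$, and Eliashberg and Gromov~\cite{EG} and Sch\"urmann~\cite{Sch} reached the optimal dimension $[3n/2]+1$
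(see~\cite{Survey} for a survey). These results rest on the Oka principle and carry no information about the growth of the embedding.

A natural intermediate class is formed by the functions of \emph{finite order}, i.e., by holomorphic functions $f$ on $X$ such that
\[
|f(z)|\leq C\exp|z|^\mu,\quad z\in X,
\]
for some $C,\mu>0$. This class does not depend on the algebraic embedding $X\subset\C^N$. Griffiths~\cite{Griffiths} and Cornalba and
Griffiths~\cite{CG} proposed an ``Oka principle with growth conditions'', according to which the holomorphic objects supplied by Oka theory on an affine
manifold should have representatives of finite order. They established it for line bundles. Vector bundles were further studied by
Maican~\cite{Maican}, and Forstneri\v c and Ohsawa~\cite{FO} constructed immersions of finite order of affine curves in $\C$. Applied to embeddings,
this principle leads to the question of whether the holomorphic embedding dimension is attained by mappings of finite order. To our knowledge, no
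general bound below the algebraic value $2n+1$ has been obtained for such mappings. Our main result is as follows.

\begin{thm}\label{t1}
Let $X$ be an affine algebraic manifold of pure dimension $n\geq2$.
\begin{enumerate}
\item[$1$.] There are a finite polynomial mapping $\pi\colon X\to\C^{2n-1}$ and a function $h$ of finite order on $X$ such that $(\pi,h)\colon
X\to\C^{2n}$ is a proper holomorphic embedding.

\item[$2$.] There are a finite polynomial mapping $\pi\colon X\to\C^{2n-2}$ and a function $h$ of finite order on $X$ such that $(\pi,h)\colon
X\to\C^{2n-1}$ is a proper holomorphic immersion.
\end{enumerate}
In both cases, $h$ can be taken in the form
\begin{equation}\label{1:1}
h=h_0+\sum_{j=1}^d (a_j\circ g)\,h_j,
\end{equation}
where $g,h_0,\ldots,h_d$ are polynomials and $a_1,\ldots,a_d$ are entire functions of finite order of one variable.
\end{thm}

Theorem~\ref{t1} settles the above question for surfaces.

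\begin{cor}\label{c1}
Every smooth affine surface has a proper embedding of finite order in $\C^4$ and a proper immersion of finite order in $\C^3$. Neither dimension can
be lowered in general, even if the growth condition is dropped.
\end{cor}

The last assertion follows from Forster's example~\cite{Forster}. If $Y$ is the complement of a smooth conic in the projective plane, then the Chern
class of the canonical bundle $\cO(-3)|_Y$ is the nonzero element of $H^2(Y,\Z)=\Z/2\Z$. An immersion in $\C^2$ or a proper embedding in $\C^3$ would
make this bundle trivial.

For $n\geq3$, Theorem~\ref{t1} shows that functions of finite order always remove the obstruction of~\cite{BMS}. It falls short of the dimension
$[3n/2]+1$, and we do not know whether the latter is attained in finite order.

As in~\cite{EG,Sch}, we fix a finite projection and then separate its fibers by additional functions. In our situation, one function suffices, and
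the condition it has to satisfy is essentially the nonvanishing of a section of a line bundle on an affine curve. Such a bundle has a nonvanishing
section of finite order~\cite{CG,FO}. However, only some sections come from functions on $X$. For example, when a surface is projected to $\C^3$, the
three differences of values of a function at a triple point must sum to zero. We show that all such constraints can be met, and that the resulting
section can be lifted to $X$, by working over the ring of polynomials in a single variable.

The proof is divided into an analytic part and a geometric part. Section~\ref{s2} contains the former, which is a statement about line bundles on
curves (Theorem~\ref{t2}). In Section~\ref{s3}, we apply it to the double curve and to the critical curve of a generic projection.

\section{The case of line bundles on curves}
\label{s2}

In this section, $\Gamma$ is a smooth affine curve, not necessarily connected, $t\colon\Gamma\to\C$ is a finite polynomial mapping of degree $d$, and
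$L$ is an algebraic line bundle on $\Gamma$. Let $H$ denote the space of algebraic sections of $L$. We regard $H$ as a module over the polynomial ring
$\C[\tau]$, letting $\tau$ act as multiplication by $t$. This module is finitely generated and torsion-free and is therefore free. Its rank is equal
to $d$.

\begin{thm}\label{t2}
Let $A$ be a $\C[\tau]$-module and $T\colon A\to H$ be a $\C[\tau]$-linear mapping. Suppose there is a regular value $\tau_0$ of $t$ such that the
mapping
\begin{equation}\label{2:1}
A\to\bigoplus_{p\in t^{-1}(\tau_0)}L_p,\quad f\mapsto\bigl((Tf)(p)\bigr)_p,
\end{equation}
is surjective. Then there is a finite set $F_0\subset\C$ with the following property. Let $F\supset F_0$ be a finite subset of $\C$ and $h_0\in A$ be
such that $Th_0$ has finitely many zeros. Then there exist $h_1,\ldots,h_d\in A$ and entire functions $a_1,\ldots,a_d$ of finite order vanishing on
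$F$ such that the holomorphic section
\begin{equation}\label{2:2}
s=Th_0+\sum_{j=1}^d(a_j\circ t)\,Th_j
\end{equation}
has no zeros outside $t^{-1}(F)$.
\end{thm}

We say that a function $f$ defined outside a compact subset of $\Gamma$ has \emph{finite order at infinity} if $|f|\leq\exp|t|^\mu$ for some $\mu>0$
and all sufficiently large $|t|$. We shall derive Theorem~\ref{t2} from two lemmas. The first is Proposition~2.1 in~\cite{FO} supplemented with an
interpolation condition. The second allows us to pass from functions on $\Gamma$ to functions of $t$.

\begin{lem}\label{l1}
Let $\Delta$ be an effective divisor with finite support on $\Gamma$ and $c$ be a regular function on $\Gamma$ having finitely many zeros, none of
which lies in the support of $\Delta$. Then there is a holomorphic function $\theta$ on $\Gamma$ with divisor $\Delta$ such that $(\theta-1)/c$ is
holomorphic and $1/\theta$ has finite order at infinity.
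\end{lem}

\begin{lem}\label{l2}
Let $s_1,\ldots,s_d$ be a basis of $H$ over $\C[\tau]$ and let $s_0\in H$ have finitely many zeros. If $\sigma$ is a holomorphic section of $L$ such
that $\sigma/s_0$ has finite order at infinity, then $\sigma=\sum_{j=1}^d(b_j\circ t)\,s_j$, where $b_1,\ldots,b_d$ are entire functions of finite
order.
\end{lem}

\begin{proof}[Proof of Theorem~$\ref{t2}$]
The module $M=H/T(A)$ is finitely generated. Since $\tau_0$ is a regular value, $H/(\tau-\tau_0)H$ coincides with the direct sum in~(\ref{2:1}), and
the surjectivity of~(\ref{2:1}) means that $M/(\tau-\tau_0)M=0$. Hence $M$ is a torsion module, and there is a nonzero polynomial $q_0$ such that
\begin{equation}\label{2:3}
(q_0\circ t)\,H\subset T(A).
\end{equation}
We define $F_0$ as the zero set of $q_0$.

Let $F$ and $h_0$ be as in the statement. We set
\[
s_0=Th_0,\qquad q_1(\tau)=\prod_{\lambda\in F}(\tau-\lambda),\qquad c=(q_0q_1)\circ t,
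\]
and let $\Delta$ be the part of the divisor of $s_0$ lying outside $t^{-1}(F)$. All zeros of $c$ belong to $t^{-1}(F)$, and we can therefore choose
$\theta$ by Lemma~\ref{l1}. The section $s=s_0/\theta$ is holomorphic and has no zeros outside $t^{-1}(F)$. The section
\[
\sigma=\frac{s-s_0}{c}=\frac{1-\theta}{c}\,s
\]
is also holomorphic. Because $|c|$ is bounded away from zero for large $|t|$, the function $\sigma/s_0=(\theta^{-1}-1)/c$ has finite order at
infinity. By Lemma~\ref{l2}, we have $\sigma=\sum_j(b_j\circ t)\,s_j$ with entire $b_j$ of finite order. In view of~(\ref{2:3}), there are $h_j\in A$
such that $Th_j=(q_0\circ t)\,s_j$. The functions $a_j=q_1b_j$ have finite order and vanish on $F$, and the identity $s=s_0+c\sigma$ takes the
form~(\ref{2:2}). The theorem is proved.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma~$\ref{l1}$]
We can treat the components of $\Gamma$ separately and hence assume that $\Gamma$ is connected. Let $\bar\Gamma$ be its smooth compactification,
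$p\in\bar\Gamma\setminus\Gamma$, and $w$ be a coordinate centered at $p$ on a small disc $U$. The line bundle of the divisor $\Delta-(\deg\Delta)p$
has degree zero. By the exponential sequence, it is the exponential of a class in $H^1(\bar\Gamma,\cO)$. Since $H^1(\bar\Gamma,\cO(kp))=0$ for large
$k$, this class is represented on the covering $\{\bar\Gamma\setminus\{p\},\,U\}$ by a polynomial $u$ in $1/w$. The bundle thus has trivializations on
these two sets with the transition function $e^u$. In the first of them, its canonical meromorphic section is a holomorphic function $\theta_0$ on
$\bar\Gamma\setminus\{p\}$ with divisor $\Delta$. Near $p$, this function is the product of $e^u$ and a nonzero meromorphic function.

At each zero of $c$, we fix a germ of $\log\theta_0$. Because $\Gamma$ is affine, there is a regular function $v$ on $\Gamma$ such that
$v-\log\theta_0$ vanishes at each of these points at least to the same order as $c$. Then $\theta=e^{-v}\theta_0$ has divisor $\Delta$, and
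$(\theta-1)/c$ is holomorphic. Near every point of $\bar\Gamma\setminus\Gamma$, the function $1/\theta$ has the form $f_1e^{f_2}$ with meromorphic
$f_1$ and $f_2$. The mapping $t$ is finite and hence has a pole at every such point. It follows that $1/\theta$ has finite order at infinity. The
lemma is proved.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{l2}$]
The direct image under $t$ of the sheaf of holomorphic sections of $L$ is locally free of rank $d$. Its fiber at $\lambda\in\C$ is the space of
sections of $L$ on the finite scheme $t^{-1}(\lambda)$, i.e., the space $H/(\tau-\lambda)H$. The sections $s_1,\ldots,s_d$ induce a basis in each such
fiber and hence form a global frame. This implies that $\sigma=\sum_j(b_j\circ t)\,s_j$ with uniquely determined entire functions $b_j$.

For large $|\lambda|$, the set $t^{-1}(\lambda)$ consists of $d$ distinct points $p_1,\ldots,p_d$ at which $s_0$ does not vanish, and we have
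\begin{equation}\label{2:4}
\sum_{j=1}^d\frac{s_j}{s_0}(p_i)\,b_j(\lambda)=\frac{\sigma}{s_0}(p_i),\quad i=1,\ldots,d.
\end{equation}
The functions $s_j/s_0$ are rational on $\Gamma$, and the coefficients of this system are therefore bounded by a power of $|\lambda|$. The square of
its determinant is symmetric in $p_1,\ldots,p_d$ and hence is a rational function of $\lambda$. This function is nonzero because $s_1,\ldots,s_d$
induce a basis in the fiber. The inverse of the matrix of~(\ref{2:4}) is thus also bounded by a power of $|\lambda|$. As the right-hand sides
of~(\ref{2:4}) do not exceed $\exp|\lambda|^\mu$ in absolute value, all $b_j$ have finite order. The lemma is proved.
\end{proof}

\section{Proof of Theorem~\ref{t1}}
\label{s3}

Let $A$ be the algebra of regular functions on $X$. If $\pi\colon X\to\C^m$ is a finite polynomial mapping and $y\in\C^m$, we understand the fiber
over $y$ as the finite scheme with the algebra of functions $A_y=A/\mathfrak m_yA$, where $\mathfrak m_y$ is the maximal ideal of $y$. Its length is
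$\dim A_y$. Every holomorphic function $f$ on $X$ has a restriction $[f]_y\in A_y$, which depends only on finite jets of $f$. If $a$ is holomorphic on
$\C^m$, then
\begin{equation}\label{3:1}
[(a\circ\pi)f]_y=a(y)[f]_y.
\end{equation}

A subscheme of length two in $X$ is either a pair of distinct points or a point together with a line in its tangent space. Consequently, a holomorphic
mapping is an injective immersion if and only if it is nonconstant on every such subscheme. We need the following standard properties of generic
projections, whose proof is included at the end of the section.

\begin{lem}\label{l3}
Let $n\geq2$.
\begin{itemize}
\item[{\rm A.}] There is a finite polynomial mapping $\pi\colon X\to\C^{2n-1}$ such that $\dim\ker\di\pi_x\leq1$ for all $x\in X$, the points with
fibers of length at least two form an algebraic set of dimension at most one, and only finitely many fibers have length at least three.

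\item[{\rm B.}] There is a finite polynomial mapping $\pi\colon X\to\C^{2n-2}$ such that $\dim\ker\di\pi_x\leq1$ for all $x\in X$ and the points $x$
with $\ker\di\pi_x\ne0$ form an algebraic set of dimension at most one.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~$\ref{t1}$]
A finite polynomial mapping is proper, and every function of the form~(\ref{1:1}) has finite order. We therefore only need to choose $h$ so that
$(\pi,h)$ is an injective immersion in the first case and an immersion in the second.

1. Let $\pi$ be as in Lemma~\ref{l3}(A) and $R$ be the algebra of polynomials on $\C^{2n-1}$. The $R$-module $Q=A/\pi^*R$ is finitely generated, and
\[
Q/\mathfrak m_yQ=A_y/(\C\cdot1),\quad y\in\C^{2n-1}.
\]
Its support $D$ consists of the points with fibers of length at least two, and hence $\dim D\leq1$. We endow $D$ with the reduced structure. Let
$E\subset D$ be the finite set formed by the isolated points of $D$, the singular points of $D$, and the points with fibers of length at least three.
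We choose a linear function $\ell$ on $\C^{2n-1}$ whose restriction to $D$ is finite and set $g=\ell\circ\pi$.

Let $\nu\colon\Gamma\to D$ be the normalization of the union of the one-dimensional components of $D$. We first assume that $\Gamma$ is nonempty. The
function $t=\ell\circ\nu$ is finite on $\Gamma$. The restriction of $Q$ to the smooth curve $D\setminus E$ has one-dimensional fibers and is therefore
a line bundle. Hence the quotient $L$ of $\nu^*Q$ by its torsion is a line bundle on $\Gamma$, and
\begin{equation}\label{3:2}
L_p=A_{\nu(p)}/(\C\cdot1)\quad\mbox{if }\nu(p)\notin E.
\end{equation}
Let $T$ be the natural mapping from $A$ to the space of algebraic sections of $L$. It is $\C[\tau]$-linear if $\tau$ acts on $A$ as multiplication by
$g$. Choose a regular value $\tau_0\notin\ell(E)$ of $t$. The points of $t^{-1}(\tau_0)$ have distinct images in $D\setminus E$, and
mapping~(\ref{2:1}) is surjective by~(\ref{3:2}) and the Chinese remainder theorem. Let $F_0$ be given by Theorem~\ref{t2} and
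$F=F_0\cup\ell(E)$.

The set $D\cap\ell^{-1}(F\cup\{\tau_0\})$ is finite. Since $\dim\ker\di\pi_x\leq1$, the fibers over this set contain only finitely many subschemes of
length two. The elements of $A$ that are constant on a given subscheme of length two form a proper linear subspace. As $A$ is not a finite union of
proper subspaces, there is $h_0\in A$ that is nonconstant on all these subschemes. In particular, $Th_0$ has no zeros in $t^{-1}(\tau_0)$. Every
component of $\Gamma$ meets $t^{-1}(\tau_0)$, and hence $Th_0$ has finitely many zeros. We now take $h_j$ and $a_j$ from Theorem~\ref{t2} and define
$h$ by~(\ref{1:1}). By~(\ref{3:1}), we have
\begin{equation}\label{3:3}
[h]_y=[h_0]_y+\sum_{j=1}^da_j(\ell(y))\,[h_j]_y,\quad y\in D.
\end{equation}

Let $Z$ be a subscheme of length two on which $\pi$ is constant. Then $Z$ lies in the fiber over some $y\in D$. If $\ell(y)\in F$, then
$[h]_y=[h_0]_y$ by~(\ref{3:3}), and $h$ is nonconstant on $Z$ by the choice of $h_0$. If $\ell(y)\notin F$, then $y\notin E$. In this case, $Z$ is the
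whole fiber, and $y=\nu(p)$ for some $p\notin t^{-1}(F)$. By~(\ref{3:2}) and~(\ref{3:3}), the class of $[h]_y$ modulo constants is the value at $p$ of
section~(\ref{2:2}). This value is nonzero, and $h$ is again nonconstant on $Z$. Thus, $(\pi,h)$ is an injective immersion.

If $\Gamma$ is empty, then $\pi$ is constant on only finitely many subschemes of length two, and it suffices to take for $h$ an element of $A$ that is
nonconstant on each of them.

2. Let $\pi$ be as in Lemma~\ref{l3}(B), $K_x=\ker\di\pi_x$, and $S=\{x\in X:K_x\ne0\}$. If $S$ is finite, we take for $h$ a polynomial whose
differential is nonzero on $K_x$ for all $x\in S$. Otherwise, let $\nu\colon\Gamma\to S$ be the normalization of the union of the one-dimensional
components of $S$ and $E\subset S$ be the set of isolated and singular points of $S$. We choose a linear function $\ell$ whose restriction to $\pi(S)$
is finite and set $g=\ell\circ\pi$ and $t=g\circ\nu$. Then $t$ is finite.

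The rank of $\di\pi$ is equal to $n-1$ at all points of $S$. The dual spaces $L_p=K^*_{\nu(p)}$ therefore form an algebraic line bundle $L$ on
$\Gamma$. We define $T$ by the relation
\[
(Tf)(p)=\di f_{\nu(p)}|_{K_{\nu(p)}},\quad f\in A,\,\,p\in\Gamma.
\]
Since $\di g_x$ vanishes on $K_x$, we have $T(gf)=t\,Tf$. If $\tau_0\notin g(E)$ is a regular value of $t$, then the points of $t^{-1}(\tau_0)$ have
distinct images in $X$. Mapping~(\ref{2:1}) is then surjective because the differential of a polynomial can be prescribed at finitely many points.

Let $F_0$ be given by Theorem~\ref{t2} and $F=F_0\cup g(E)$. We choose $h_0\in A$ whose differential is nonzero on $K_x$ for every $x$ in the finite
set $S\cap g^{-1}(F\cup\{\tau_0\})$. As above, $Th_0$ has finitely many zeros. We take $h_j$ and $a_j$ from Theorem~\ref{t2} and define $h$
by~(\ref{1:1}). For $x\in S$, we have
\[
\di h|_{K_x}=\di h_0|_{K_x}+\sum_{j=1}^da_j(g(x))\,\di h_j|_{K_x}.
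\]
If $g(x)\in F$, the right-hand side is equal to $\di h_0|_{K_x}\ne0$. Otherwise, it is the value of section~(\ref{2:2}) at a point outside $t^{-1}(F)$
and is also nonzero. Hence $(\pi,h)$ is an immersion. Theorem~\ref{t1} is proved.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{l3}$]
Adding all quadratic monomials to the coordinates of $X\subset\C^N$, we can assume that the affine linear functions on $\C^N$ restrict onto the whole
algebra of functions of every subscheme $Z\subset X$ of length $k\leq3$. Let $m\in\{2n-1,2n-2\}$ and $\Lambda$ be the space of linear mappings
$\C^N\to\C^m$. The elements of $\Lambda$ that are constant on $Z$ then form a linear subspace of codimension $m(k-1)$. Because $m\geq n$, a generic
element of $\Lambda$ is finite on $X$.

Suppose a family of subschemes of length $k\leq3$ is parametrized by a variety $P$. The pairs $(Z,\pi)\in P\times\Lambda$ such that $\pi$ is constant
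on $Z$ form a variety of dimension $\dim P+\dim\Lambda-m(k-1)$. Hence, for generic $\pi$, the members of the family on which $\pi$ is constant form a
set of dimension at most
\begin{equation}\label{3:4}
\dim P-m(k-1),
\end{equation}
and this set is empty if~(\ref{3:4}) is negative.

The subschemes of length two are parametrized by pairs of distinct points and by tangent lines. These families have dimensions $2n$ and $2n-1$. A
subscheme of length three is determined by three distinct points, by a tangent line and a further point, by the $2$-jet of an immersed curve, or by a
two-dimensional subspace of a tangent space. The first three families have dimension at most $3n$, and the last has dimension $3n-4$.

For the last family, (\ref{3:4}) does not exceed $3n-4-2(2n-2)=-n$. Hence $\dim\ker\di\pi_x\leq1$ everywhere for both values of $m$. If $m=2n-1$,
then~(\ref{3:4}) is at most $1$ for $k=2$ and at most $2-n\leq0$ for $k=3$. Every fiber of length at least $k$ contains a subscheme of length $k$, and
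the length of the fiber is upper semicontinuous. This proves~A. If $m=2n-2$, then~(\ref{3:4}) is equal to $1$ for the family of tangent lines, which
proves~B. The lemma is proved.
\end{proof}

The assumption $n\geq2$ is what confines the fibers of length at least three to a finite set, on which $h$ can be left equal to $h_0$. The restriction
to the dimension $2n$ comes from Lemma~\ref{l1}. For an embedding in $\C^{2n-1}$, the same argument would require a nonvanishing section of a line
bundle on the double surface of a projection to $\C^{2n-2}$, and a line bundle on an affine surface need not be topologically trivial.

\end{document}
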